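\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\Cir}{\operatorname{Cir}}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial solutions of $q$KZ equations on a segment]{Classification and complete factorisation of polynomial solutions of $q$KZ equations on a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $q$-deformed Knizhnik-Zamolodchikov equation with reflecting boundaries. De Gier and Pyatov wrote its Temperley-Lieb solutions as products of Baxterised operators acting on a base function, which they assumed to be known. For Laurent polynomial solutions we remove this assumption. With $q$ not a root of unity, we find all parameters for which a solution exists, prove that it is unique up to a constant, and write every component as an explicit product of operators acting on the function $1$. In type A this is done for all irreducible modules of the Hecke algebra, and in type B for the semisimple one-boundary Temperley-Lieb algebra. The main tool is an isomorphism between solutions on a segment and on a circle. We also prove the three separation conjectures of de Gier and Pyatov, and show that the list of singular Macdonald polynomials of Colmenarejo and Dunkl is complete.
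\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The $q$-deformed Knizhnik-Zamolodchikov (qKZ) equations are difference equations attached to quantum affine algebras \cite{FR} and to affine Hecke algebras \cite{Ch}. They have polynomial solutions only for special values of the parameters. These solutions have been much studied since Pasquier \cite{P05} and Di Francesco and Zinn-Justin \cite{DFZJ} related them to the Razumov-Stroganov conjectures. For reflecting boundaries, level one solutions were found by Di Francesco \cite{DF} when both reflection matrices are trivial (type A), and by Zinn-Justin \cite{ZJ} when one of them is not (type B).

De Gier and Pyatov \cite{GP} showed that, in the Dyck and Ballot path representations of the Temperley-Lieb algebras, each component of a solution has the form $\psi_\alpha=H_\alpha\psi_\Omega$, with $H_\alpha$ an explicit product of Baxterised operators. In type A this product goes back to Kirillov and Lascoux \cite{KL}; see \cite{GLS,Sh1} for later developments. The base function $\psi_\Omega$ is an input to these formulas. They do not say when a polynomial base function exists, or how to compute it.

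Further solutions have since been built from nonsymmetric Koornwinder polynomials, following the periodic construction of Kasatani and Takeyama \cite{KT}; see \cite{Ka08,KaS}. Stokman and Vlaar \cite{SV} gave an existence criterion for principal series modules with generic parameters. The parameters relevant here are not generic, and Koornwinder polynomials may have poles at them. The closest result is due to Shigechi \cite{Sh2}, who extended Zinn-Justin's solution to an infinite sequence of levels. To our knowledge no classification was known in either path representation.

In this paper we give the classification and factorise the base function. The answer is simplest to state when $|q|\neq1$ and the shift $\lambda$ and the boundary parameter $\omega$ are real. Let $N\geq3$. In the Dyck path representation a nonzero polynomial solution exists if and only if $\lambda=-3/r$ for a positive integer $r$ prime to $3$. In the Ballot path representation, with the Hecke algebra semisimple, it exists if and only if there are positive integers $r,m$ with
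\[
(\lambda,\omega)=\Bigl(-\frac3r,\,1-\frac{3m}r\Bigr),\ \ 3\nmid r,\ m<r,
\quad\text{or}\quad
(\lambda,\omega)=\Bigl(-\frac2r,\,-\Bigl\lceil\frac N2\Bigr\rceil-\frac{2m}r\Bigr),\ \ 2\nmid r.
\]
In each case the solution is unique and is a product of explicit operators applied to $1$. In type A we prove the corresponding result for every irreducible Hecke module, and hence for all $SL(k)$ quotients.

Di Francesco \cite{DF} noted that a boundary solution degenerates to a periodic one. Our starting point is the converse: every periodic polynomial solution lifts uniquely to the segment. In type A the periodic solutions consist of singular polynomials. Colmenarejo and Dunkl \cite{CD} constructed a family of these and suspected, by analogy with the Jack case \cite{D}, that there are no others. We prove this along the way.

Section~2 collects known facts. Section~3 introduces the qKZ equation and states the lifting theorem. The main theorems are stated in Section~4, together with the separated truncation conditions conjectured in \cite{GP}. Section~5 contains examples and consequences, and Section~6 the proofs.

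We fix a logarithm of $q\neq0$ and assume throughout that $q$ is not a root of unity and that $N\geq2$. We write
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad t^x=q^{-2x},\qquad p=t^\lambda,\qquad u=t^\omega,\qquad z_i=q^{2x_i},\qquad n=\lceil N/2\rceil .
\]

\section{Hecke algebras and their representations}

\subsection{Generators and Baxterised elements}

The Hecke algebra $\HH$ of type B has generators $T_0,\dots,T_{N-1}$ and relations
\begin{gather*}
(T_0-1)(T_0-u)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\\
(T_i-1)(T_i+t^{-1})=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\qquad(i\geq1).
\end{gather*}
The generators of \cite{GP} are $g_0=-q^\omega T_0$ and $g_i=-q^{-1}T_i$. A module of type A is an $\HH$-module on which $T_0=1$. For $i\geq1$ we put
\[
s_i=q^{-1}(1-T_i),\qquad a_i=[2]-s_i,\qquad h_i(v)=s_i-\frac{[v-1]}{[v]}.
\]
We also use $G=T_1\cdots T_{N-1}$ and the factorised symmetriser \cite{DKLLST}
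\[
\Xi=\bigl(h_1(1)\cdots h_{N-1}(N-1)\bigr)\cdots\bigl(h_1(1)h_2(2)\bigr)\,h_1(1).
\]
It satisfies $\Xi a_i=0$, and it multiplies a vector killed by $a_1,\dots,a_{N-1}$ by $[2]\cdots[N]$.

\subsection{Representations on tableaux}

Let $J_1=T_0$ and $J_{i+1}=tT_iJ_iT_i$. In the semisimple case each irreducible module has a basis $v_\tau$ labelled by the standard tableaux of some shape, with
\[
J_iv_\tau=t^{c_\tau(i)}v_\tau ,
\]
where $c_\tau(i)$ is the content of the box containing $i$ \cite{Ho,AK}. These eigenvalues determine both the shape and $\tau$. If $i,i+1$ lie in one column then $T_iv_\tau=-t^{-1}v_\tau$. If exchanging them gives a standard tableau $\tau'$, then $v_{\tau'}$ is a multiple of some $h_i(v)v_\tau$. Under $T_0,\dots,T_{k-1}$ the vector $v_\tau$ generates the irreducible module whose shape is formed by the entries $1,\dots,k$.

\subsubsection{Type A}
The modules $V_\nu$ are labelled by partitions $\nu$ of $N$. The box in row $i$ and column $j$ has content $j-i$. The Dyck path representation has two columns, of lengths $n$ and $N-n$. Our diagrams are the transposes of those in \cite{GP}.

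\subsubsection{Type B}
Here we assume the semisimplicity condition
\begin{equation}\label{ss}
u\neq t^k\qquad\text{for all integers } |k|<N.
\end{equation}
The irreducible modules $V_{n_+,n_-}$ of the Temperley-Lieb quotient are labelled by two separate columns of total length $N$. The $+$ column has contents $0,-1,\dots,1-n_+$, and the $-$ column has contents $\omega,\omega-1,\dots,\omega+1-n_-$. The Ballot path representation is $V_{n,N-n}$.

\subsection{Representation on polynomials}\label{sec:mac}

Let $\PP=\C[z_1^{\pm1},\dots,z_N^{\pm1}]$. The operator $\pi_i$, $0<i<N$, exchanges $z_i$ and $z_{i+1}$, while $\pi_0$ substitutes $z_1\mapsto1/z_1$ and $\pi_N$ substitutes $z_N\mapsto p/z_N$. With $\kappa=q^{-\omega}(q^\delta+q^{-\delta})$, where $\delta$ is a further parameter, set
\begin{equation}\label{noumi}
\begin{gathered}
T_i=1+B_i(\pi_i-1)\qquad(0\leq i\leq N),\\
B_0=\frac{z_1^2-\kappa z_1+u}{z_1^2-1},\qquad B_i=\frac{z_{i+1}-t^{-1}z_i}{z_{i+1}-z_i},\qquad B_N=\frac{p}{p-z_N^2}.
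\end{gathered}
\end{equation}
Up to normalisation these are the inverses of Noumi's operators \cite{No,Sa}, except that $T_N$ is the limit of such an operator as its two boundary parameters tend to $0$. Thus $T_0,\dots,T_{N-1}$ represent $\HH$ on $\PP$. The operator $T_N$ is idempotent, commutes with $T_0,\dots,T_{N-2}$, and satisfies the four-term braid relation with $T_{N-1}$.

On ordinary polynomials $\C[z]$ we have the commuting Cherednik operators
\[
Y_1=\gamma G^{-1},\qquad Y_{i+1}=tT_iY_iT_i,\qquad\text{where}\quad(\gamma f)(z)=f(z_2,\dots,z_N,pz_1).
\]
The tuple $y$ of eigenvalues of a joint eigenvector is its \emph{weight}. If $y_{i+1}/y_i=t^v\neq1$, then $h_i(v)$ sends the eigenvector to zero or to one with $y_i$ and $y_{i+1}$ exchanged. This uses only the affine Hecke relations. For $\eta\in\mathbb Z_{\geq0}^N$ define the ranks $\rho_i$ and the numbers $c_i$, $y_i$ by
\begin{gather*}
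\rho_i(\eta)=\#\{j:\eta_j<\eta_i\}+\#\{j<i:\eta_j=\eta_i\},\\
c_i(\eta)=\lambda\eta_i+\rho_i(\eta),\qquad y_i(\eta)=t^{c_i(\eta)}=p^{\eta_i}t^{\rho_i(\eta)}.
\end{gather*}
Let $\ev f=f(1,t^{-1},\dots,t^{1-N})$. Then $\ev(T_if)=\ev f$ for $0<i<N$, since $B_i$ vanishes at this point. We use the following standard facts \cite{Ch,Kn,Mac}.

\begin{itemize}
\item[(M1)] $Y_iz^\eta=y_i(\eta)z^\eta+\text{lower terms}$. Exponents are compared first by dominance of their sorted parts, and among the rearrangements of one exponent the weakly increasing one is highest. For generic $p$ there is a unique eigenvector $E_\eta=z^\eta+\text{lower terms}$, the nonsymmetric Macdonald polynomial.
\item[(M2)] If $\eta_i=\eta_{i+1}$ then $T_iE_\eta=E_\eta$. If $\eta_i>\eta_{i+1}$ then $E_{\pi_i\eta}=-q\,h_i(c_{i+1}(\eta)-c_i(\eta))E_\eta$. Moreover $E_{(\eta_N+1,\eta_1,\dots,\eta_{N-1})}=p^{-\eta_N}z_1\gamma E_\eta$.
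\item[(M3)] For weakly increasing $\mu$, up to a monomial in $p$ and $t$,
\[
\ev E_\mu=\prod_{i<j}\ \prod_{k=1}^{\mu_j-\mu_i}\frac{1-p^kt^{j-i+1}}{1-p^kt^{j-i}} .
\]
\item[(M4)] $\ev\bigl(f(Y^{-1})g\bigr)=\ev\bigl(g(Y^{-1})f\bigr)$ for all $f,g\in\C[z]$ and all $p$.
\end{itemize}

\begin{defn}
At a given $p$, the exponent $\eta$ is \emph{simple} if $y(\zeta)\neq y(\eta)$ for all $\zeta\neq\eta$. We call $p$ \emph{resonant of type $(r,b)$}, with $r,b\geq1$, if the integer pairs $(k,l)$ with $p^kt^l=1$ are exactly the multiples of $(r,b)$.
\end{defn}

By triangularity, if $\eta$ is simple then $E_\eta$ has no pole at $p$ and spans the generalised eigenspace of weight $y(\eta)$. Since $t$ is not a root of unity, one relation $p^kt^l=1$ with $k\geq0$ and $l>0$ already makes $p$ resonant. A resonant $p$ is not a root of unity.

\section{The qKZ equation on a segment}

\subsection{Definition}

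Let $V$ be a finite dimensional $\HH$-module, with generators acting by $T_i^V$. A \emph{polynomial solution} of the qKZ equation is an element $\Psi\in\PP\otimes V$ such that
\begin{equation}\label{qkz}
\pi_i\Psi=\bigl(1+B_i^{-1}(T_i^V-1)\bigr)\Psi\quad(0\leq i<N),\qquad\pi_N\Psi=\Psi .
\end{equation}
The matrices on the right are $K_0(-x_1)$ and $R_i(x_i-x_{i+1})$ of \cite{GP}. In type A the equation for $i=0$ is $\pi_0\Psi=\Psi$, so $u\neq0$ and $\kappa$ may then be chosen freely. We write $\Seg(V)$ for the space of polynomial solutions.

\subsection{Algebraic interpretation}

Equation \eqref{qkz} says that $T_i\Psi=T_i^V\Psi$ for $i<N$ and $T_N\Psi=\Psi$. Let the generators act on $V^*$ by their transposes. Then, as in \cite{P05,GP}, a solution is an $\HH$-homomorphism $V^*\to\PP$ on whose image $T_N=1$. For the modules $V_\nu$ and $V_{n_+,n_-}$ we identify $V^*$ with $V$, since they have the same $J$-eigenvalues.

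Let $\Cir(V)$ be the space of linear maps $V^*\to\C[z]$ which commute with $T_1,\dots,T_{N-1}$ and intertwine $T_0$ with $Y_1$. These are the solutions in $\C[z]\otimes V$ of a twisted periodic qKZ equation. The space $\Cir(V)$ is graded by degree and does not involve $\delta$.

\begin{theorem}\label{th:lift}
If $\Seg(V)\neq0$ then $\Cir(V)\neq0$. If $p$ is not a root of unity, then $\Seg(V)\simeq\Cir(V)$.
\end{theorem}

The proof is in Section~\ref{pf:lift}. It does not use \eqref{ss}.

\subsection{Path representations}\label{sec:paths}

We recall Theorems 1 and 2 of \cite{GP}. Let $\alpha$ be a Dyck or Ballot path and let $\Omega$ be the maximal path. Fill the region between them with tiles, and with half-tiles at position $0$. Label each by one more than the largest label among the adjacent tiles below it, or by $1$ if there is none. A tile at position $i$ with label $v$ stands for $h_i(v)$, and a half-tile for
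\[
\bar h_0(v)=s_0-\frac{[\lfloor v/2\rfloor]\,[\omega+\lceil v/2\rceil]}{[v][\omega+1]},\qquad s_0=\frac{q^\omega(1-T_0)}{q^{\omega+1}-q^{-\omega-1}} .
\]
Let $H_\alpha$ be the product of these factors, with smaller labels to the left. Then the components of any solution satisfy
\begin{equation}\label{GP}
\psi_\alpha=H_\alpha\psi_\Omega .
\end{equation}
Moreover $a_i\psi_\Omega=0$ for $0<i<N$, except for $i=n$ in type A.

\section{Completely factorised solutions}

We need one factor besides the Baxterised elements. It runs across the whole segment and raises the degree by one:
\[
\Phi(v)=\bigl(T_0-t^{\omega-v}\bigr)\,T_1\cdots T_{N-1}\,z_N^{-1}\,T_N .
\]
It is modelled on Sahi's intertwiners \cite{Sa}. Define products $M_\eta$ by $M_{(0,\dots,0)}=1$ and
\begin{equation}\label{M}
M_\eta=\begin{cases}
h_i\bigl(c_i(\eta)-c_{i+1}(\eta)\bigr)\,M_{\pi_i\eta}&\text{if $i$ is least with $\eta_i<\eta_{i+1}$},\\[1mm]
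\Phi\bigl(c_1(\eta)\bigr)\,M_{(\eta_2,\dots,\eta_N,\eta_1-1)}&\text{if $\eta\neq0$ is weakly decreasing}.
\end{cases}
\end{equation}
For fixed $t,u,\kappa$, the coefficients of $M_\eta1$ are rational in $p$. Single factors of $M_\eta$ can have poles at a resonant $p$, so we always form $M_\eta1$ first and specialise $p$ afterwards. Part of the theorems below is that the result is finite and nonzero.

\subsection{Type A}

\begin{theorem}\label{th:A}
Let $\nu$ be a partition of $N$ with $\ell\geq2$ rows. Then $\Seg(V_\nu)\neq0$ if and only if $p$ is resonant of some type $(r,b)$ and
\begin{equation}\label{shape}
\nu=\bigl(mb-1,(b-1)^{\ell-2},\nu_\ell\bigr),\qquad m\geq1,\quad1\leq\nu_\ell\leq b-1 .
\end{equation}
The solution is then unique up to a constant. With the $v_\tau$ suitably normalised it is
\[
\Psi=\sum_\tau\bigl(M_{\eta(\tau)}1\bigr)\,v_\tau,\qquad
\eta(\tau)_i=\begin{cases}0&\text{if $i$ is in row $1$ of $\tau$},\\(m+k-2)r&\text{if $i$ is in row $k\geq2$}.\end{cases}
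\]
In particular, for $N\geq3$ the Dyck path representation has a nonzero polynomial solution if and only if $p$ is resonant of type $(r,3)$ for some $r$, and then
\begin{equation}\label{dyck}
\psi_\alpha=H_\alpha\,M_{(0,r,\dots,(n-1)r,\;0,r,\dots,(N-n-1)r)}\,1 .
\end{equation}
\end{theorem}

The proof is in Section~\ref{pf:A}.

\subsection{Type B}

\begin{theorem}\label{th:B}
Assume \eqref{ss}, $N\geq3$ and $n_\pm\geq1$. Then $\Seg(V_{n_+,n_-})\neq0$ if and only if one of the following holds for some integers $r,m\geq1$.
\begin{itemize}
\item[(i)] $p$ is resonant of type $(r,3)$, $u=p^mt$ with $m<r$, and $n_+=n$. In this case let $\mu$ consist of the first $N$ terms of $0,\,m,\,r,\,r+m,\,2r,\,2r+m,\dots$.
\item[(ii)] $p$ is resonant of type $(r,2)$ and $u=p^mt^{-n_+}$. In this case let $\mu_j=(j-1)r$ for $j\leq n_+$ and $\mu_j=(j-1)r+m$ for $j>n_+$.
\end{itemize}
The solution is then unique up to a constant. With the $v_\tau$ suitably normalised it is $\sum_\tau(M_{\eta(\tau)}1)v_\tau$, where $\eta(\tau)$ is the rearrangement of $\mu$ with $y_i(\eta(\tau))=t^{c_\tau(i)}$ for all $i$. In the Ballot path representation
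\begin{equation}\label{ballot}
\psi_\alpha=H_\alpha\,\Xi\,M_\mu\,1 .
\end{equation}
\end{theorem}

The proof is in Section~\ref{pf:B}.

\subsection{Separation of truncation conditions}

The base function of any solution, polynomial or not, obeys truncation conditions $H_k^{\rm A}\psi_\Omega=0$ or $H_k^{\rm B}\psi_\Omega=0$ \cite{GP}. Conjectures 1--3 of \cite{GP} express these in terms of permutations and reflections. All three follow from one formula.

Write $s_i=\theta_i(1-\pi_i)$ for $0\leq i<N$, so that
\[
\theta_0=\frac{[x_1+\frac{\omega+\delta}2][x_1+\frac{\omega-\delta}2]}{[2x_1][\omega+1]},\qquad\theta_i=\frac{[x_i-x_{i+1}+1]}{[x_i-x_{i+1}]} .
\]
Attach these functions to the simple roots $-x_1$ and $x_i-x_{i+1}$, and extend to all roots by $\theta_{w\beta}=w\theta_\beta$. For a set $I$ of indices let $W_I=\langle\pi_i:i\in I\rangle$, and let $D_I$ be the product of $\theta_\beta$ over the positive roots of $W_I$. Consider the following products $H$, labelled as in Section~\ref{sec:paths}:
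\begin{itemize}
\item[(a)] the $(n-k+1)\times k$ rectangle $H_k^{\rm A}$, with $I=\{k,\dots,n+k-1\}$ and $J=I\setminus\{n\}$;
\item[(b)] for odd $N$, the triangle $H_1^{\rm B}$, with $I=\{0,\dots,n-1\}$ and $J=I\setminus\{0\}$;
\item[(c)] the strip $h_{N-1}(1)\cdots h_1(N-1)$, with $I=\{1,\dots,N-1\}$ and $J=I\setminus\{1\}$.
\end{itemize}
Let $\Pi$ be obtained from $H$ by replacing each factor of index $i$ and label $v$ by $v^{-1}-\pi_i$.

\begin{prop}\label{pr:sep}
In each case, if $a_j\psi=0$ for all $j\in J$, then
\[
H\psi=D_I\,\Pi\,(\psi/D_J)=D_I\sum_{w\in W_I/W_J}\sgn(w)\,w(\psi/D_J).
\]
\end{prop}

The proof is in Section~\ref{pf:sep}. Cases (a) and (b) are Conjectures 1 and 3 of \cite{GP}. In case (c) we have $H_n^{\rm B}=H\bar h_0(N)$ and $H\psi_\Omega=[N]\psi_\Omega$. Taking $\psi=s_0\psi_\Omega$ gives
\[
H_n^{\rm B}\psi_\Omega=D_I\,\Pi\,\theta_0(1-\pi_0)(\psi_\Omega/D_J)-\frac{[\lfloor N/2\rfloor][\omega+n]}{[\omega+1]}\,\psi_\Omega .
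\]
This is their Conjecture 2 once the symmetric function $\prod_i\theta_{-x_i}$ is moved to the left of $\Pi$.

\section{Examples and consequences}

\subsection{Type A}

\begin{example}
Let $N=3$ and $\lambda=-3/r$ with $3\nmid r$. Formula \eqref{dyck} reads
\[
\psi_\Omega=h_1(1)\,\Phi(-1)\,X_{r-1}\cdots X_1\,1,\qquad X_k=h_2(-k\lambda-1)\,h_1(-k\lambda-2)\,\Phi(k\lambda+2).
\]
Choose $u=-1$ and $\kappa=0$, so that $T_0=\pi_0$. For $r=1$ we find
\[
\Phi(-1)1=z_1+tz_1^{-1}+(t-t^{-1})(z_2^{-1}+z_3^{-1}).
\]
Applying $h_1(1)$ gives a multiple of $[1+x_1-x_2][x_1+x_2-1]$, the known level one base function.
\end{example}

\begin{remark}
This last function satisfies the symmetry and truncation conditions of \cite{GP} for every $\lambda$, although for generic $\lambda$ there is no solution. For odd $N$ the operators $H_\alpha$ can contain $h_{N-1}$, so $\pi_N\psi_\alpha=\psi_\alpha$ is an additional constraint. For this reason our proofs work with \eqref{qkz} directly.
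\end{remark}

For a rectangle $\nu=(k^\ell)$ with $\ell\geq2$, condition \eqref{shape} says $b=k+1$. The case $r=1$ is the $SL(k)$ solution of \cite{DF}.

Following \cite{CD}, call $f\in\C[z]$ \emph{singular} if $Y_if=J_if$ for all $i$, where the $J_i$ are formed with $T_0=1$.

\begin{cor}
Suppose that $p$ is not a root of unity. If $p$ is not resonant, the only singular polynomials are constants. If $p$ is resonant of type $(r,b)$, they form the direct sum of the constants and one copy of $V_\nu$ for each $\nu$ of the form \eqref{shape}.
\end{cor}

\begin{proof}
The operators $K_i=Y_i-J_i$ satisfy $K_{i+1}=tT_iK_iT_i$, and $K_j$ commutes with $T_i$ for $j\neq i,i+1$. Their common kernel is therefore stable under $T_1,\dots,T_{N-1}$, and it contains $V_\nu$ with multiplicity $\dim\Cir(V_\nu)$. For $\ell\geq2$ apply Theorems \ref{th:lift} and \ref{th:A}. For $\nu=(N)$, Lemma~\ref{le:lead} below gives $p^{\mu_j}=1$ for all $j$, so the degree is zero.
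\end{proof}

These modules are the ones constructed in \cite{CD}. The new statement is that there are no others.

\subsection{Type B}

Zinn-Justin's solution \cite{ZJ} is case (i) of Theorem~\ref{th:B} with $(r,m)=(2,1)$. The one-boundary solutions of \cite{Sh2} have equally spaced exponents, which corresponds to $r=2m$. We have not found the other cases in the literature. The first of them in family (i) is $(\lambda,\omega)=(-3/4,1/4)$. Existence never depends on $\delta$.

We do not treat roots of unity $q$, the values of $\omega$ excluded by \eqref{ss}, or the positivity conjectures of \cite{GP}.

\section{Proofs}

\subsection{Proof of Theorem~\ref{th:lift}}\label{pf:lift}

Define operators on $\PP$ by
\[
\Gamma=T_0GT_N,\qquad S=GT_NG^{-1},\qquad Z_1=T_0S=\Gamma G^{-1},\qquad Z_{i+1}=tT_iZ_iT_i .
\]
The braid relations give $\Gamma T_i=T_{i+1}\Gamma$ for $1\leq i\leq N-2$, and $\Gamma^2T_{N-1}=T_1\Gamma^2$. For the latter, write
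\[
\Gamma^2=(T_0T_1T_0)\,X\,(T_NT_{N-1}T_N),\qquad X=(T_2\cdots T_{N-1})(T_1\cdots T_{N-2}),
\]
and use $XT_{N-1}=T_1X$. These are the relations of the extended affine braid group, which $\gamma$ also satisfies. Their usual consequences hold although $\Gamma$ is not invertible, because $T_N$ is a limit of invertible operators with the same braid relations. Thus the $Z_i$ commute, $Z_j$ commutes with $T_i$ for $0<i<N$ and $j\neq i,i+1$, and
\begin{equation}\label{centre}
Z_1\cdots Z_N=t^{N(N-1)/2}\,\Gamma^N
\end{equation}
commutes with $T_1,\dots,T_{N-1}$. The operator
\[
T_1\Gamma=(T_1T_0T_1)T_2\cdots T_N=t^{-1}Z_2T_2\cdots T_{N-1}
\]
commutes with $T_0$ and $Z_1$, hence with $S$. It also follows that $T_0$ commutes with $Z_2,\dots,Z_N$.

Let $\PP_d$ be spanned by the $z^\eta$ with $\sum|\eta_i|\leq d$. It is stable under all the $T_i$. For $f\in\PP_d$ and a sign vector $\epsilon\in\{\pm\}^N$ put
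\[
f^\epsilon=\lim_{\Lambda\to\infty}\Lambda^{-d}f(\Lambda^{\epsilon_1}z_1,\dots,\Lambda^{\epsilon_N}z_N).
\]
Then $f\in\PP_{d-1}$ if and only if all $f^\epsilon$ vanish. We write $f^+$ when all signs are $+$. It lies in the space $\C[z]_d$ of homogeneous polynomials of degree $d$.

\begin{lemma}\label{le:asym}
Let $f\in\PP_d$, and let $U$ be a subspace of $\PP_d$.
\begin{enumerate}
\item[1.] $(T_if)^+=T_if^+$ for $0<i<N$, $(\Gamma f)^+=\gamma f^+$, and $(T_0f)^+=\pi_0f^{(-,+,\dots,+)}$. In particular $(Z_if)^+=Y_if^+$.
\item[2.] If $\Gamma U=U$ and $U^+=0$, then $U\subset\PP_{d-1}$.
\item[3.] If $T_1\Gamma U=U$ and $U^+=U^{(-,+,\dots,+)}=0$, then $U\subset\PP_{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $B_i$ has a finite limit $B_i^\epsilon$ under the scaling, and
\[
(T_if)^\epsilon=(1-B_i^\epsilon)f^\epsilon+B_i^\epsilon\,\pi_i\bigl(f^{\pi_i\epsilon}\bigr).
\]
Here $\pi_0$ and $\pi_N$ flip the first and last sign. By \eqref{noumi}, $B_0^\epsilon=1$ if $\epsilon_1=+$, and $B_i^\epsilon=1$ if $(\epsilon_i,\epsilon_{i+1})=(-,+)$. Also $B_N^\epsilon$ is $1$ if $\epsilon_N=-$ and $0$ if $\epsilon_N=+$.

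Expand $(\Gamma f)^\epsilon$ by reading the factors of $\Gamma$ from the left. If $\epsilon_1=+$, this sign is forced to become $-$, to travel to the last place, and to become $+$ again. So only $f^{(\epsilon_2,\dots,\epsilon_N,+)}$ contributes. When all signs are $+$ the substitutions compose to $\gamma$, which gives part 1. If $\epsilon_1=-$, this sign is removed either by $T_0$ or, after travelling to the last place, by $T_N$. No factor creates a new one, so only sign vectors with fewer minus signs contribute.

Order sign vectors by the number of minus signs, and then by the sum of their positions. We have shown that $(\Gamma f)^\epsilon$ is a linear expression in the $f^{\epsilon'}$ with $\epsilon'<\epsilon$, unless all signs are $+$. Part 2 follows by induction on $\epsilon$.

For $(T_1\Gamma f)^\epsilon$, the only contributions which do not lower the number of minus signs are
\[
(\epsilon_1,+,\epsilon_3,\dots,\epsilon_N)\to(\epsilon_1,\epsilon_3,\dots,\epsilon_N,+),\qquad
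(+,-,\epsilon_3,\dots,\epsilon_N)\to(-,\epsilon_3,\dots,\epsilon_N,+).
\]
These lower the sum of positions unless $\epsilon_2=\dots=\epsilon_N=+$. Part 3 follows by the same induction.
\end{proof}

Let $U$ be the image of a nonzero solution, and let $d$ be minimal with $U\subset\PP_d$. On $U$ we have $T_N=1$, so $Z_1=T_0$ and $\Gamma=T_0G$ is invertible. By Lemma~\ref{le:asym}.2 we have $U^+\neq0$. Composing the solution with $f\mapsto f^+$ gives a nonzero element of $\Cir(V)$. This proves the first assertion.

Now let $p$ not be a root of unity. The map $f\mapsto f^+$ sends $\PP_d$ onto $\C[z]_d$, where $\gamma^N=p^d$. By Lemma~\ref{le:asym}.2, the part of its kernel on which $\Gamma$ is invertible lies in $\PP_{d-1}$. By induction on $d$, the eigenvalues of $\Gamma^N$ on this kernel lie in $\{0,1,p,\dots,p^{d-1}\}$. Hence the generalised eigenspace $Q_d\subset\PP_d$ of $\Gamma^N$ for the eigenvalue $p^d$ maps isomorphically onto $\C[z]_d$. The inverse map is
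\begin{equation}\label{L}
Lf=\prod_{\vartheta\in\{0,1,p,\dots,p^{d-1}\}}\Bigl(\frac{\Gamma^N-\vartheta}{p^d-\vartheta}\Bigr)^{\dim\PP_d}f\qquad(d\geq1),\qquad L1=1 .
\end{equation}
We obtain an isomorphism $L:\C[z]\to Q=\bigoplus_dQ_d$ which commutes with $T_1,\dots,T_{N-1}$ and takes $Y_i$ to $Z_i$. The image of any solution lies in $Q$, since $\Gamma$ is invertible on it. So $L^{-1}$ embeds $\Seg(V)$ in $\Cir(V)$.

Conversely, compose an element of $\Cir(V)$ with $L$, and let $U$ be the image. It is stable under $T_1,\dots,T_{N-1}$ and $Z_1$, and $(Z_1-1)(Z_1-u)U=0$. We must show that $U'=(S-1)U$ is zero. For then $Z_1=T_0$ on $U$, and $T_N=1$ on $G^{-1}U=U$.

As $S^2=S$, we have $Z_1U'=0$. As $T_1\Gamma$ commutes with $S$ and is invertible on $U$, we have $T_1\Gamma U'=U'$. For $f\in U$, the quadratic relations for $T_0$ and $Z_1$ give
\[
T_0(S-1)Z_1f=Z_1^2f-T_0^2Sf=Z_1^2f-(1+u)Z_1f+uSf=u(S-1)f ,
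\]
so $T_0U'\subset U'$. Suppose that $U'\neq0$, and let $d$ be minimal with $U'\subset\PP_d$. For $g\in U'$ we have $Y_1g^+=(Z_1g)^+=0$, and $Y_1$ is invertible, so $g^+=0$. Applying this to $T_0g$ gives $g^{(-,+,\dots,+)}=0$. By Lemma~\ref{le:asym}.3, $U'\subset\PP_{d-1}$, a contradiction. This proves Theorem~\ref{th:lift}.

\subsection{Factorisation of the lift}

\begin{lemma}\label{le:raise}
Suppose that $f\in\PP_d$ and $Z_if=y_if$ with all $y_i\neq0$. Let $t^v=py_N$ and $F=\Phi(v)f\in\PP_{d+1}$. Then $Z_1F=py_NF$, $Z_iF=y_{i-1}F$ for $i>1$, and $F^+=z_1\gamma f^+$.
\end{lemma}

\begin{proof}
The following operator identities are read off from \eqref{noumi}:
\begin{equation}\label{cross}
\begin{gathered}
z_i=tT_iz_{i+1}T_i,\qquad uT_0^{-1}z_1^{-1}=\kappa-z_1T_0,\\
(1-T_N)z_N=-pz_N^{-1}T_N,\qquad T_Nz_N^{-1}T_N=0 .
\end{gathered}
\end{equation}
Put $A=z_N^{-1}T_N$ and $T=T_{N-1}$. Since $z_N^{-1}=tTz_{N-1}^{-1}T$, the four-term braid relation gives
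\[
A\,TT_NT^{-1}=tTz_{N-1}^{-1}T_NTT_N=TT_NT^{-1}A .
\]
Also $A$ commutes with $T_0,\dots,T_{N-2}$. Hence $A$ commutes with $Z_1,\dots,Z_{N-1}$. With $\bar G=T_{N-1}\cdots T_1$ we have $Z_N=t^{N-1}\bar G\Gamma$, so $Z_NA=0$.

Define $\bar Z_i$ by $\bar Z_1=(1-S)T_0^{-1}$ and $\bar Z_i=tT_i\bar Z_{i+1}T_i$. Then $\bar Z_iZ_i=0$, and $\bar Z_N=t^{1-N}(1-T_N)G^{-1}T_0^{-1}\bar G^{-1}$. Using \eqref{cross} and its consequence $z_1=t^{N-1}Gz_N\bar G$, we get
\[
u\bar Z_NA=(1-T_N)G^{-1}(\kappa-z_1T_0)GT_N=-(1-T_N)z_NZ_N=pAZ_N .
\]

Let $g_N=Af$ and $g_i=T_ig_{i+1}$. We claim that
\begin{gather*}
Z_ig_i=0,\qquad u\bar Z_ig_i=py_Ng_i,\\
Z_jg_i=y_jg_i\quad(j<i),\qquad Z_jg_i=y_{j-1}g_i\quad(j>i).
\end{gather*}
We have just proved this for $i=N$. The step from $i+1$ to $i$ follows from
\begin{gather*}
Z_iT_i=t^{-1}T_i^{-1}Z_{i+1},\qquad Z_{i+1}T_i=(1-t^{-1})Z_{i+1}+T_iZ_i,\\
\bar Z_iT_i=(1-t^{-1})\bar Z_i+T_i\bar Z_{i+1},
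\end{gather*}
together with $\bar Z_ig_{i+1}=y_i^{-1}\bar Z_iZ_ig_{i+1}=0$.

For $g=g_1$ we thus have $Sg=0$ and $(1-S)(1+u-T_0)g=py_Ng$. Multiplying the second equation by $T_0$ gives $Z_1T_0g=py_NT_0g-ug$. Hence $F=(T_0-u/(py_N))g$ satisfies $Z_1F=py_NF$. The other eigenvalues are those of $g$, since $T_0$ commutes with $Z_2,\dots,Z_N$. Finally, in degree $d+1$ we have $g^+=0$, and following the minus sign as in Lemma~\ref{le:asym} gives $(T_0g)^+=z_1\gamma f^+$.
\end{proof}

\begin{prop}\label{pr:M}
If $p$ is not a root of unity and $\eta$ is simple at $p$, then $M_\eta1$ has no pole at $p$ and is a nonzero multiple of $LE_\eta$.
\end{prop}

\begin{proof}
First let $p$ be generic. By Lemma~\ref{le:raise}, (M2) and induction along \eqref{M}, the function $M_\eta1$ is an eigenvector of the $Z_i$ with eigenvalues $y_i(\eta)$, and $(M_\eta1)^+=\pm q^kp^lE_\eta$ for some integers $k,l$. By \eqref{centre} it lies in $Q_d$ with $d=\sum\eta_i$. Hence $M_\eta1=\pm q^kp^lLE_\eta$, as an identity of rational functions of $p$. By \eqref{L}, the right hand side is regular at the given $p$.
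\end{proof}

\subsection{Lemmas on the circle}

Let $V$ be $V_\nu$ or $V_{n_+,n_-}$. A \emph{copy} of $V$ is the image $U\subset\C[z]_d$ of a nonzero homogeneous element of $\Cir(V)$. A weakly increasing $\mu$ is a \emph{leading exponent} of $U$ if it is maximal for dominance among the sorted exponents occurring in $U$.

\begin{lemma}\label{le:lead}
Let $\mu$ be a leading exponent of a copy $U$. Then there is a standard tableau $\tau$ with
\begin{equation}\label{lead}
p^{\mu_j}t^{j-1}=t^{c_\tau(j)}\qquad(1\leq j\leq N),
\end{equation}
and $z^\mu$ occurs in the image of $v_\tau$. If the same $\mu$ is a leading exponent of every copy, then $\dim\Cir(V)\leq1$.
\end{lemma}

\begin{proof}
Let $\eta_i>\eta_{i+1}$. Modulo exponents lower in dominance,
\[
T_iz^\eta=z^{\pi_i\eta}+(1-t^{-1})z^\eta,\qquad T_iz^{\pi_i\eta}=t^{-1}z^\eta .
\]
So if such a rearrangement $\eta$ of $\mu$ occurs in $f\in U$, then $\pi_i\eta$ occurs in $T_if$. Hence the coefficient of $z^\mu$ is a nonzero functional on $U$. By (M1) it is an eigenfunctional of weight $y(\mu)$. This gives $\tau$. Under the last hypothesis only one degree occurs, and the coefficient of $z^\mu$ in the image of $v_\tau$ is an injective functional on $\Cir(V)$.
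\end{proof}

\begin{lemma}\label{le:remove}
Suppose that all exponents of all variables in $f\in\C[z]$ lie between $d_-$ and $d_+$. Let $f'$ be the coefficient of $z_N^{d_+}$, and $f''$ that of $z_1^{d_-}$, viewed as polynomials in $N-1$ variables. Then, whenever the right hand sides are defined,
\[
(T_if)'=T_if',\quad(Y_if)'=Y_if',\quad(T_{i+1}f)''=T_if'',\quad(Y_{i+1}f)''=tY_if''\qquad(i\geq1).
\]
\end{lemma}

\begin{proof}
The $T_i^{\pm1}$ and $\gamma$ preserve the bounds, and the statements about $T_i$ are clear. By \eqref{noumi}, $T_{N-1}^{-1}=1+tB_{N-1}(\pi_{N-1}-1)$ tends to $\pi_{N-1}$ as $z_{N-1}\to\infty$, and $T_1$ tends to $\pi_1$ as $z_1\to0$. Hence $(\gamma T_{N-1}^{-1}f)'=\gamma f'$ and $(T_1\gamma f)''=\gamma f''$. Now use $Y_1=\gamma T_{N-1}^{-1}\cdots T_1^{-1}$ and $Y_2=tT_1\gamma T_{N-1}^{-1}\cdots T_2^{-1}$.
\end{proof}

We use this as follows. Let $\mu$ be the lexicographically largest leading exponent of a copy, comparing last entries first. Then we can remove $z_N,z_{N-1},\dots$ in turn, with $d_+=\mu_N,\mu_{N-1},\dots$. The image of $v_\tau$ survives, because it contains $z^\mu$. It generates a copy of the module whose shape is formed by the remaining entries of $\tau$. If $\mu$ is the only leading exponent, it dominates all exponents, and we can likewise remove $z_1,z_2,\dots$ with $d_-=\mu_1,\mu_2,\dots$.

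The density argument in the next lemma is of the kind used in \cite{FJMM,Ka05}.

\begin{lemma}\label{le:b1}
If $p$ is resonant of type $(r,1)$ and the shape of $V$ has a column of length at least $2$, then $\Cir(V)=0$.
\end{lemma}

\begin{proof}
A copy of $V$ contains an eigenvector $f$ with $T_1f=-t^{-1}f$, so $\ev f=0$. Take $\mu$ with all gaps $\mu_{j+1}-\mu_j$ larger than $2Nr$. If $y(\zeta)=y(\mu)$, then $|\zeta_j-\mu_j|<Nr$. So $\zeta$ has the same ranks as $\mu$ and equals it. Thus $\mu$ is simple.

In (M3) each pair $i<j$ gives exactly one vanishing factor in the numerator and one in the denominator. These zeros are simple in $p$, so $\ev E_\mu\neq0$. By (M4), $f(y(\mu)^{-1})\ev E_\mu$ is a multiple of $\ev f=0$. So $f$ vanishes at all the points $y(\mu)^{-1}$. They are Zariski dense, since $p$ is not a root of unity. Hence $f=0$, a contradiction.
\end{proof}

Call a filling \emph{almost standard} if it arises from a standard tableau by exchanging two entries $i,i+1$ in one column. The next lemma is a form of the critical pair method of \cite{D,CD}.

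\begin{lemma}\label{le:exist}
Attach nonnegative integers to the boxes, constant along rows and strictly increasing down columns. For a filling $\tau$, let $\eta(\tau)_i$ be the integer attached to the box containing $i$. Suppose that, for all standard and almost standard $\tau$, the exponent $\eta(\tau)$ is simple and $y_i(\eta(\tau))=t^{c_\tau(i)}$. Then the $E_{\eta(\tau)}$ with $\tau$ standard span a copy of $V$.
\end{lemma}

\begin{proof}
Let $\tau$ be standard, and let $\tau'$ be obtained by exchanging $i$ and $i+1$. If these lie in one row, then $T_iE_{\eta(\tau)}=E_{\eta(\tau)}$ by (M2). If they lie in one column, (M2) specialises to $E_{\eta(\tau)}=-qs_iE_{\eta(\tau')}$, since neither polynomial has a pole. Then $T_iE_{\eta(\tau)}=-t^{-1}E_{\eta(\tau)}$. Otherwise $\tau'$ is standard, and $h_i(c_\tau(i+1)-c_\tau(i))E_{\eta(\tau)}$ is a multiple of $E_{\eta(\tau')}$ by simplicity.

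So the span is stable under $T_1,\dots,T_{N-1}$ and the $Y_i$. On it $Y_1$ is diagonal, with eigenvalue $1$ in type A and eigenvalues $1,u$ in type B. It is therefore a module of the same type and with the same weights as $V$. By semisimplicity it is isomorphic to $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A}}\label{pf:A}

By Theorem~\ref{th:lift} it is enough to classify $\Cir(V_\nu)$, because Step 1 shows that $p$ must be resonant.

\medskip\noindent\emph{Step 1. The leading exponent.}
Suppose that a copy exists, and take $\mu,\tau$ as in Lemma~\ref{le:lead}. For the first entry $j$ of row $2$, \eqref{lead} gives $p^{\mu_j}t^j=1$. So $p$ is resonant of some type $(r,b)$, and $b\geq2$ by Lemma~\ref{le:b1}. Equation \eqref{lead} now says that $(\mu_j,\,j-1-c_\tau(j))$ is a multiple of $(r,b)$. As $\mu$ is weakly increasing, $c_\tau(j+1)\leq c_\tau(j)+1$.

If $j+1$ were in a higher row than $j$, it would also be further right, and the content would rise by at least $2$. Hence $\tau$ is filled row by row. Comparing the end of row $k$ with the start of row $k+1$ gives
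\begin{equation}\label{div}
b\mid\nu_k+1\qquad(k<\ell).
\end{equation}
Moreover $\mu$ is determined by $\tau$, so $\dim\Cir(V_\nu)\leq1$.

\medskip\noindent\emph{Step 2. Runs.}
Let $\tau$ be any filling of a Young diagram, and suppose that $y_i(\zeta)=t^{c_\tau(i)}$ for all $i$. List the boxes in the order of the ranks $\rho_i(\zeta)$ of their entries, and let $\sigma_0,\sigma_1,\dots$ be their contents. Then $\sigma_j\equiv j\pmod b$, and the part of $\zeta$ of rank $j$ is $r(j-\sigma_j)/b$. So the list determines $\zeta$. These parts are nonnegative and weakly increasing, and equal parts are ranked by position. Hence $\sigma_0\leq0$, and at each step one of the following holds:
\begin{itemize}
\item $\sigma_{j+1}=\sigma_j+1$ and the entry increases;
\item $\sigma_{j+1}\leq\sigma_j+1-b$.
\end{itemize}
Cutting the list at the steps of the second kind divides it into \emph{runs}.

\medskip\noindent\emph{Step 3. The bound $\nu_2<b$.}
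Write $\nu_1=mb-1$ and suppose that $\nu_2\geq b$. Remove all but the first $\nu_1+b$ variables from the image of $v_\tau$. We obtain an eigenvector $f$ of weight $y(\mu')$, where $\mu'=(0^{\nu_1},(mr)^b)$. It generates a copy of $V_{(\nu_1,b)}$. This module is irreducible and nontrivial, and $\ev\circ T_i=\ev$, so $\ev f=0$.

We claim that $\mu'$ is simple. Apply Step 2 to the shape $(\nu_1,b)$ filled row by row. The largest content $\nu_1-1$ occurs once and ends a run. This run has increasing entries, so it lies in the first row and starts at a content $c\geq0$. A box preceding it would have content $c'$ with $c+b-1\leq c'<\nu_1-1$. Then $c'$ would occur both inside and outside the run, whereas contents $\geq b-1$ occur only once. So this run is the first, and $c=0$. The remaining $b$ contents are distinct modulo $b$, so their order is forced. This proves the claim, and $f$ is a multiple of $E_{\mu'}$.

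The product in (M3) telescopes to
\[
\prod_{j=1}^b\ \prod_{k=1}^{mr}\frac{1-p^kt^{\nu_1+j}}{1-p^kt^j}.
\]
The only vanishing factors are $(j,k)=(1,mr)$ in the numerator and $(j,k)=(b,r)$ in the denominator. So $\ev E_{\mu'}\neq0$, a contradiction. Together with \eqref{div}, this proves that \eqref{shape} is necessary.

\medskip\noindent\emph{Step 4. Existence.}
On the circle this is the theorem of \cite{CD}; we include a short proof. Let $\nu$ be as in \eqref{shape}, and let $\tau$ be standard or almost standard. Its rows increase, so the entry in row $k$ and column $j$ has rank $\nu_1+\dots+\nu_{k-1}+j-1$ in $\eta(\tau)$. This gives $y_i(\eta(\tau))=t^{c_\tau(i)}$. It remains to prove simplicity, so let $\zeta$ be as in Step 2.

In a standard tableau, a box with both larger entry and larger content lies strictly further right. Hence each step inside a run moves strictly right and weakly down. The only possible exception is the exchanged pair of an almost standard filling, where the step moves one box up. In particular, a run of length $s$ ends in a column $\geq s-1$.

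We show by induction that the $k$th run has the contents $1-k,\dots,\nu_k-k$ of row $k$. Suppose this holds for the first $k-1$ runs. The remaining contents are those of the rows $\geq k$. The largest, $\nu_k-k$, occurs once among them and ends a run. Let $c$ be the first content of that run.

If it is the $k$th run, then $c\equiv1-k\pmod b$. Also $c\leq1-k$: for $k=1$ this is $\sigma_0\leq0$, and for $k\geq2$ it follows from $c\leq\nu_k-k<1-k+b$. So either $c=1-k$, as wanted, or $c\leq-1-k$.

If it is a later run, it is preceded by a remaining content $c'$ with $c+b-1\leq c'<\nu_k-k$. This content also occurs in the run, hence twice in the rows $\geq k$, hence in a row $>k$. So $c'\leq b-2-k$, and again $c\leq-1-k$.

But if $c\leq-1-k$, the run has length at least $\nu_k+2$ and ends in a column $>\nu_k$. Its last box has content $\nu_k-k$, so it lies in a row $>k$. There is no such box. This completes the induction.

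The $k$th run therefore starts in a row $\geq k$ and ends in a row $\leq k$. If it has no exceptional step, it is exactly row $k$. At most one run has an exceptional step, and that run must then consist of the one remaining row. Hence $\zeta=\eta(\tau)$, and Lemma~\ref{le:exist} gives a copy of $V_\nu$.

\medskip\noindent\emph{Step 5. The formulas.}
The component of the solution along $v_\tau$ is a nonzero multiple of $LE_{\eta(\tau)}$, and so of $M_{\eta(\tau)}1$ by Proposition~\ref{pr:M}. For the Dyck shape with $N\geq3$, \eqref{shape} means $b=3$ and $m=1$. By Young's rule the vectors of $V_\nu$ killed by all $a_i$ with $i\neq n$ form a line. It contains $v_\tau$ for the tableau $\tau$ filled column by column. So $\psi_\Omega$ is a multiple of $M_{\eta(\tau)}1$ for this $\tau$, and \eqref{GP} gives \eqref{dyck}. This proves Theorem~\ref{th:A}.

\subsection{Proof of Theorem~\ref{th:B}}\label{pf:B}

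Again it is enough to classify $\Cir(V_{n_+,n_-})$.

\medskip\noindent\emph{Step 1. The leading exponents.}
Let $\mu$ be any leading exponent of a copy, with tableau $\tau$. If $\mu_j=\mu_{j+1}$, then \eqref{lead} gives $t^{c_\tau(j+1)}=t^{c_\tau(j)+1}$. This is impossible within one column, and between the columns it contradicts \eqref{ss}. So $\mu$ is strictly increasing. Also by \eqref{lead},
\begin{equation}\label{below}
p^{\mu_j-\mu_i}\,t^{j-i+1}=1\qquad\text{if $j$ lies directly below $i$ in $\tau$.}
\end{equation}
Two of the entries $1,2,3$ form such a pair. So $p$ is resonant of some type $(r,b)$ with $b\leq3$, and $b\neq1$ by Lemma~\ref{le:b1}.

The entry $1$ lies in the $+$ column. For suppose that the top entry of that column is $j\geq2$. Then $p^{\mu_j}t^{j-1}=1$, so $j\geq3$. Thus $1$ and $2$ both lie in the $-$ column, and \eqref{below} gives $b=2$. But then $\mu_{j-1}\geq(j-2)r\geq(j-1)r/2=\mu_j$, a contradiction. It follows that $\mu_1=0$.

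\medskip\noindent\emph{Step 2. The case $b=3$.}
By \eqref{below}, consecutive entries lie in different columns. So the columns alternate, $n_+=n$, and $\mu_{j+2}=\mu_j+r$. With $m=\mu_2$ we have $0<m<r$ and $u=p^mt$. This is case (i).

\medskip\noindent\emph{Step 3. The case $b=2$.}
By \eqref{below}, consecutive entries in one column have $\mu_{j+1}=\mu_j+r$, and $j+2$ is never directly below $j$. Take $\mu$ lexicographically largest. Let $1,\dots,k$ lie in the $+$ column and $k+1$ in the $-$ column, so that $\mu_k=(k-1)r$. We claim that $\mu_{k+1}-\mu_k\geq r$.

Suppose not. If $k=1$, the entry $3$ lies in the $-$ column, and we remove all but the first three variables. If $k\geq2$, we first remove all but the first $k+1$ variables and obtain a copy of $V_{k,1}$. In the tableau of any of its leading exponents, the entry of the $-$ box is neither $1$ nor between two $+$ entries. So that copy has only one leading exponent, and we may also remove $z_1,\dots,z_{k-1}$.

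In both cases we obtain an eigenvector $f$ in three variables, of weight $y(\mu')$, where one gap of $\mu'=(\mu'_1<\mu'_2<\mu'_3)$ equals $r$ and the other is smaller. Moreover $T_if=-t^{-1}f$ for $i=1$ or $i=2$, so $\ev f=0$.

The weight determines ranks modulo $2$. So any other exponent of this weight has ranks $(2,1,0)$ and equals $(\mu'_1+r,\mu'_2,\mu'_3-r)$. These ranks require a strictly decreasing exponent, which this is not. Hence $\mu'$ is simple and $f$ is a multiple of $E_{\mu'}$. In (M3) the gap $r$ gives the only vanishing factor of the numerator, and the pair $(1,3)$ gives the only one of the denominator. So $\ev E_{\mu'}\neq0$. This contradiction proves the claim.

Suppose now that $k+1,\dots,k+l$ lie in the $-$ column and $k+l+1$ in the $+$ column. By \eqref{below}, $l$ is even and $\mu_{k+l+1}=(k+l/2)r$. But $\mu_{k+l}\geq(k+l-1)r\geq(k+l/2)r$, a contradiction. So $k=n_+$. Writing $\mu_{k+1}=kr+m$ with $m\geq0$, we get $u=p^mt^{-n_+}$, and $m\neq0$ by \eqref{ss}. This is case (ii).

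In both cases $\mu$ is determined by the parameters, so $\dim\Cir(V_{n_+,n_-})\leq1$ by Lemma~\ref{le:lead}.

\medskip\noindent\emph{Step 4. Existence.}
Assume (i) or (ii). Number the boxes by the tableau found in Step 2 or Step 3, and attach $\mu_j$ to box $j$. Then \eqref{lead} holds for this tableau. The $\mu_j$ are distinct, so $y_i(\eta(\tau))=t^{c_\tau(i)}$ for every filling $\tau$. Furthermore
\begin{equation}\label{adm}
\mu_{j+b-1}\geq\mu_j+r,
\end{equation}
with equality only if box $j+b-1$ is directly below box $j$. This is an admissibility condition of the kind studied in \cite{Ka05}.

Let $\tau$ be standard or almost standard, and suppose that $y(\zeta)=y(\eta(\tau))$. List the boxes $j_1,\dots,j_N$ in the order of their ranks for $\zeta$. Then $j_k\equiv k\pmod b$, and the $k$th smallest part of $\zeta$ is $\mu_{j_k}-r(j_k-k)/b$.

At a descent we have $j_k-j_{k+1}=sb-1$ with $s\geq1$, and the parts of $\zeta$ increase by $sr-(\mu_{j_k}-\mu_{j_{k+1}})$. Since $sb-1=s(b-1)+(s-1)$ and $\mu$ is strictly increasing, \eqref{adm} shows that this is negative unless $s=1$ and box $j_k$ is directly below box $j_{k+1}$. In that case the two parts are equal, so the lower box has the smaller entry. The two boxes are thus the exchanged pair.

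So there is at most one descent, from some $j$ to $j-b+1$. If there is one, the boxes $1,\dots,j-b$ occupy the first $j-b$ places. Place $j-b+1$ then holds one of $j-b+2,\dots,j$, which violates the congruence. Hence $j_k=k$ for all $k$ and $\zeta=\eta(\tau)$. Lemma~\ref{le:exist} gives a copy of $V_{n_+,n_-}$.

\medskip\noindent\emph{Step 5. The formulas.}
Proposition~\ref{pr:M} gives the components along the $v_\tau$. Their span $U$ is generated from $M_\mu1$ by $T_1,\dots,T_{N-1}$, because any two standard tableaux are connected by exchanges of consecutive entries. As $\Xi a_i=0$, the space $\Xi U$ is spanned by $\Xi M_\mu1$. In the Ballot path representation it contains $\Xi\psi_\Omega=[2]\cdots[N]\psi_\Omega$, which is nonzero by \eqref{GP}. So $\psi_\Omega$ is a nonzero multiple of $\Xi M_\mu1$, and \eqref{ballot} follows. This proves Theorem~\ref{th:B}.

\subsection{Proof of Proposition~\ref{pr:sep}}\label{pf:sep}

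With $a_0=[\omega]/[\omega+1]-s_0$, we have $a_ig=(1+\pi_i)\bigl((\pi_i\theta_i)\,g\bigr)$ for $0\leq i<N$. The functions $\theta_i\,(\pi_i\theta_i)$ and $D_I/\theta_i$, $i\in I$, are $\pi_i$-invariant. So $g$ is killed by all $a_i$ with $i\in I$ if and only if $g/D_I$ is antisymmetric under $W_I$. In particular $\varphi=\psi/D_J$ is antisymmetric under $W_J$.

In each of the three cases, the indices of the factors of $H$ form a reduced word for the longest element $w_*$ among the minimal representatives of $W_I/W_J$. Expanding the product gives
\[
H\psi=\sum_wf_w\,w\varphi ,
\]
summed over the minimal representatives, with coefficients $f_w$ that do not depend on $\varphi$. Only the full word contributes to $f_{w_*}$. The positive roots of $W_I$ are the disjoint union of the inversions of $w_*^{-1}$ and the images under $w_*$ of the positive roots of $W_J$. Hence $f_{w_*}=\sgn(w_*)D_I$.

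Next, $a_iH\psi=0$ for all $i\in I$. This is the argument for paths without a local maximum in \cite[Sections 6.1 and 6.2]{GP}. Either $a_i$ meets the leftmost factor $s_i$ of $H$, or the Yang-Baxter and reflection equations move it through $H$, and it reaches $\psi$ as some $a_j$ with $j\in J$. So $H\psi/D_I$ is antisymmetric under $W_I$ for every $\varphi$.

By Dedekind's lemma the maps $\varphi\mapsto w\varphi$ are linearly independent over the rational functions. Antisymmetry therefore determines all the $f_w$ from $f_{w_*}$, and gives $f_w=\sgn(w)D_I$.

The elements $v^{-1}-\pi_i$ satisfy the same Yang-Baxter and reflection equations \cite[Section 4.3]{GP}. The same argument, with $\theta_i=1$ and $a_i=1+\pi_i$, gives $\Pi\varphi=\sum_w\sgn(w)\,w\varphi$. This proves Proposition~\ref{pr:sep}.

\end{document}
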